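\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Loc}{\mathbf{Loc}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Si}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\pt}{\operatorname{pt}}
\newcommand{\Fin}{\operatorname{Fin}}
\newcommand{\Filt}{\operatorname{Filt}}
\newcommand{\Idl}{\operatorname{Idl}}
\newcommand{\Pos}{\operatorname{Pos}}

\begin{document}

\title{Representing geometric morphisms using one power locale, without naturality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an adjunction between the categories of locales of two elementary toposes, one of which has a natural numbers object. We show that it comes from a geometric morphism if and only if its right adjoint $R$ satisfies $RTX\cong TRX$ for each locale $X$, where $T$ is any one of the lower, upper and double power locale constructions. The isomorphisms need not be natural, and nothing is assumed about the order enrichment, coproducts or the monad structure. For arbitrary toposes the same holds if $R$ preserves the order, and finite sets show that this proviso is needed.
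\end{abstract}

\maketitle

\section{Introduction}

A geometric morphism $f:\F\to\E$ allows locales to be pulled back from $\E$ to $\F$. The functor $f^*:\Loc_\E\to\Loc_\F$ has a left adjoint, given by $\Omega\Sigma_fW=f_*\Omega W$, and it commutes with the lower, upper and double power locale monads $P_L$, $P_U$ and $\PP$. Townsend \cite{T08} proved two converses. An order-enriched adjunction $L\dashv R$ between categories of locales is a pullback adjunction if $R$ preserves finite coproducts and there is a monad isomorphism $R\PP\cong\PP R$. It is also one if there are monad isomorphisms for both $P_L$ and $P_U$, compatible with the distributive law between them. These results build on his characterization of pullback adjunctions as the order-enriched Frobenius adjunctions that preserve the Sierpi\'nski locale \cite{T10}, which is the form used in later work such as \cite{T17}.

Our aim is to show that a single power locale is enough, and that only its values on objects matter. Given a natural numbers object, the bare existence of an isomorphism $RP_UX\cong P_URX$ for each $X$ makes $L\dashv R$ a pullback adjunction, and the same is true for $P_L$ and for $\PP$. The order enrichment, the coproducts, the monad isomorphisms, the strength and the distributive law all become consequences. This resembles the theorems on non-canonical isomorphisms in \cite{L12}, except that those start from a natural family of isomorphisms.

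\section{The main theorem and summary proof}

Topos means elementary topos, and \cite{J02} is our reference for background.

\begin{theorem}\label{main}
Let $\E$ and $\F$ be toposes, let $R:\Loc_\E\to\Loc_\F$ be an ordinary functor with a left adjoint $L$, and let $T$ be any one of $P_L$, $P_U$ and $\PP$. Consider the conditions:
\begin{enumerate}
\item[(i)] $L\dashv R$ is isomorphic to $\Sigma_f\dashv f^*$ for a geometric morphism $f:\F\to\E$;
\item[(ii)] $R$ preserves the order on maps, and $RTX\cong TRX$ for each locale $X$;
\item[(iii)] the functors $RT$ and $TR$ are naturally isomorphic;
\item[(iv)] $RTX\cong TRX$ for each locale $X$.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item[(a)] Conditions (i) and (ii) are equivalent.
\item[(b)] If $T$ is $P_L$ or $P_U$, then (i) and (iii) are equivalent.
\item[(c)] If $\E$ or $\F$ has a natural numbers object, all four conditions are equivalent.
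\item[(d)] If $\E=\F=\mathbf{FinSet}$, then (iv) does not imply (i) for any of the three choices of $T$, and (iii) does not imply (i) for $T=\PP$.
\end{enumerate}
\end{theorem}

In (ii) and (iv) the isomorphisms for different $X$ are unrelated. Section \ref{unique} turns the theorem into an equivalence of categories and determines all the natural isomorphisms in (iii).

It is known that (i) implies the other conditions: $f^*$ preserves the order and commutes with all three monads (\cite{V04}, \cite{T08}). This is all that we take from the main theorem of \cite{T08}. The argument there in the other direction lifts the adjunction to Kleisli categories, and without a monad isomorphism no such lifting is given. We use instead the fact that every isomorphism of locales respects the specialization order. So any property of a power locale that is expressed in terms of that order can be carried across an arbitrary isomorphism.

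Section \ref{order} shows that $R$ preserves the Sierpi\'nski locale $\Si$, and that it preserves the order under the hypotheses of (b) and (c). This reduces everything to proving that (ii) implies (i). Section \ref{inj} shows that $R$ preserves injective locales. Each object $A$ of $\E$ then gives a frame $\Lambda(A)$ in $\F$, consisting of the points of $R(\Si^A)$.

The central step is in Section \ref{nat}. We apply the hypothesis to a product $D\times D$ of distributive lattices built from $A$. Distributivity forces the unknown isomorphism to respect enough of the product structure for the diagonal in $\Lambda(A\times A)$ to be a join of rectangles. In Section \ref{geom} we deduce that $\Lambda(A)$ is a power object $\Pow(BA)$, and that $B$ is the inverse image functor of the required geometric morphism.

\section{Power locales and injective locales}

In this section we work in one topos, using its internal logic. We write $\Omega X$ for the internal frame of $X$, and $\Op X=\Loc(X,\Si)$ for the Heyting algebra of its global elements. A \emph{point} of $X$ is a map $W\to X$, and it is \emph{global} if $W=1$. Maps $W\times\Si\to X$ correspond to pairs of points $x\le x'$.

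A locale $X$ is a \emph{(distributive) lattice} if the posets $\Loc(W,X)$ are bounded (distributive) lattices, naturally in $W$. The operations are then the adjoints of $X\to1$ and $X\to X\times X$. So a functor that preserves finite products and the order also preserves lattices, their operations and distributivity.

Objects $C$ of the topos are regarded as discrete locales. The maps $W\to\Si^C$ are the functions $C\to\Omega W$. The frame $\Omega\Si^C$ is free on generators $[c]$ for $c\in C$. It is the frame of upper sets of $\Fin(C)$, the poset of Kuratowski finite subsets of $C$. We put $[s]=\bigwedge_{c\in s}[c]$.

\subsection{Power locales}

The points $W\to P_LX$, $W\to P_UX$ and $W\to\PP X$ are respectively the suplattice, preframe and dcpo homomorphisms $\Omega X\to\Omega W$, ordered pointwise. In each case the unit $\eta$ is the inclusion of the frame homomorphisms, so it reflects the order. We have $\PP\cong P_LP_U\cong P_UP_L$ (\cite{JV91}, \cite{VT04}). Also $P_LC\cong\Si^C$ for discrete $C$, and $P_L1\cong P_U1\cong\PP0\cong\Si$. Write $!^*:\Omega\to\Omega X$ for the unique frame homomorphism. For a truth value $\tau$, the open $!^*\tau$ is the directed join of $\{0\}\cup\{1\mid\tau\}$. Hence every dcpo homomorphism $F$ satisfies
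\begin{equation}\label{phoa}
F(!^*\tau)=F(0)\vee(!^*\tau\wedge F(1)).
\end{equation}

We use the following standard properties of $T=P_L$ (\cite{V95}, \cite{JV91}). The Kleisli extension of $k:X\to TY$ is written $k^\dagger:TX\to TY$.
\begin{enumerate}
\item[(T1)] $T$ is order-enriched and $T\eta\le\eta_T$. The unit $1\to T1=\Si$ is the top point.
\item[(T2)] $TX$ has finite joins, computed pointwise, which we call \emph{unions}. Every $k^\dagger$, and so every $Tf$, preserves them.
\item[(T3)] There is a natural map $\otimes:TX\times TY\to T(X\times Y)$, determined by
\[(F\otimes G)(\pi_1^*u\wedge\pi_2^*v)=F(u)\wedge G(v).\]
It preserves finite unions in each variable and satisfies
\begin{gather*}
\eta x\otimes\eta y=\eta(x,y),\qquad T\Delta(F)\le F\otimes F,\\
T\pi_1(F\otimes G)\le F,\qquad T\pi_2(F\otimes G)\le G.
\end{gather*}
For a global point $y$ it satisfies $F\otimes\eta y=T(\mathrm{id},y)F$.
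\item[(T4)] If $Q$ is an externally finite poset, regarded as a locale, then $TQ$ is the finite poset of lower sets of $Q$.
\end{enumerate}
The \emph{duals} of these statements hold for $T=P_U$. To dualize, reverse the order on maps, and so exchange $\wedge$ with $\vee$, $0$ with $1$, and left with right adjoints. In particular, unions in $P_UX$ are meets. The dual of (T3) uses the description of $\Omega(X\times Y)$ as a preframe tensor product \cite{JV91}. The next three lemmas are used together with their duals, which have the dual proofs. The first is a familiar property of monads satisfying (T1); see \cite{K95} and \cite{V95}.

\begin{lemma}\label{KZ}
Let $T=P_L$.
\begin{enumerate}
\item Every $g:TX\to TY$ satisfies $(g\eta)^\dagger\le g$, with equality if $g$ has a right adjoint.
\item If $h:TX\to TY$ has a right adjoint which itself has a right adjoint, then $h=Tk$ for a unique $k:X\to Y$.
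\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $(g\eta)^\dagger=\mu\circ Tg\circ T\eta\le\mu\circ Tg\circ\eta_{TX}=g$. Suppose $g\dashv g'$ and put $s=(g\eta)^\dagger$. Then $\eta\le g'g\eta=g's\eta$, so $\mathrm{id}=\eta^\dagger\le(g's\eta)^\dagger\le g's$. Thus $g\le s$.

(2) By (1), $h$ and its right adjoint are the Kleisli extensions of suplattice homomorphisms $\alpha:\Omega Y\to\Omega X$ and $\alpha':\Omega X\to\Omega Y$. The adjunction says that $\mathrm{id}\le\alpha\alpha'$ and $\alpha'\alpha\le\mathrm{id}$. So $\alpha$ is a right adjoint, and therefore a frame homomorphism.
\end{proof}

\begin{lemma}\label{lattice}
Let $T=P_L$ and let $X$ be a lattice. Then $TX$ is a distributive lattice with top $\eta1$ and with $F\wedge G=T(\wedge)(F\otimes G)$. In particular, $F\wedge\eta e=T(-\wedge e)F$ for a global point $e$.
\end{lemma}

\begin{proof}
Since $\wedge\le\pi_k$, the point $T(\wedge)(F\otimes G)$ is below $F$ and $G$. If $H$ is below both, then $H=T(\wedge)T\Delta(H)\le T(\wedge)(F\otimes G)$. This meet distributes over unions by (T2) and (T3). Finally $\mathrm{id}_X\le1\circ{!}$, so $F\le T(1)T(!)F\le\eta1$ by (T1).
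\end{proof}

\begin{definition}
A lattice $D$ has an \emph{isolated top} if there are adjunctions $\ell\dashv t\dashv r$, where $\ell:\Si\to D$ is the map with $\ell0=0$ and $\ell1=1$. The dual notion is that of an \emph{isolated bottom}.
\end{definition}

\begin{lemma}\label{isolated}
If $X$ is a lattice, then $P_UX$ has an isolated top.
\end{lemma}

\begin{proof}
The bottom of $P_UX$ is $\eta0$ and the top is the constant $1$. Hence $\ell(w)$ is $u\mapsto(\eta0)(u)\vee w$, and its right adjoint is $t(F)=F(0)$. Let $r(w)$ be $u\mapsto(\eta1)(u)\vee w$. If $F\le r(w)$ then $F(0)\le w$. Conversely, let $F(0)\le w$ and let $\tau$ be the truth value of $1\in u$. Then $u\le{!^*\tau}$, so $F(u)\le w\vee{!^*\tau}$ by \eqref{phoa}. Thus $F\le r(w)$.
\end{proof}

\subsection{Injective locales}

Call a locale \emph{injective} if it is a retract of some $\Si^C$. Let $\pt X$ be the object of frame homomorphisms $\Omega X\to\Omega$. Then $\pt\Si^C=\Pow C$, and the maps $\Si^C\to\Si^{C'}$ are exactly the Scott continuous maps $\Pow C\to\Pow C'$. Passing to retracts, we see that $\pt$ is a full and faithful functor from injective locales to complete lattices and Scott continuous maps. It preserves finite products and the order. So it takes injective distributive lattices to frames, and lattice homomorphisms between them to frame homomorphisms.

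\begin{lemma}\label{injective}
\begin{enumerate}
\item Let $T$ be $P_L$ or $P_U$, and let $Y$ be injective. Then $TY$ is injective, and $\pt TY$ is generated by $\eta(\pt Y)$ under finite unions and directed joins.
\item If $K$ is compact and regular, then $P_UK$ is injective.
\item For each object $A$ there is a compact regular locale $K_A$ such that $\Si^A$ is a retract of $P_UK_A$. It has complemented opens $j(a)$, $a\in A$, such that $j(b)\le j(a)$ if and only if $a=b$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a meet semilattice $M$, let $\Filt M$ be the locale whose points are the meet semilattice homomorphisms $M\to\Omega W$. If $M$ is a distributive lattice and $\Omega X=\Idl M$, then $P_UX\cong\Filt M$. A function $j:C\to M$ gives a restriction map $\Filt M\to\Si^C$. It also gives a map $\Si^C\to\Filt M$, which sends $g$ to
\[m\mapsto\bigvee\Big\{\bigwedge g(s)\ \Big|\ s\in\Fin(C),\ \bigwedge j(s)\le m\Big\}.\]
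For $j=\mathrm{id}_M$, these maps show that $\Filt M$ is a retract of $\Si^M$. If instead $\bigwedge j(s)\le j(c)$ implies $c\in s$, they show that $\Si^C$ is a retract of $\Filt M$.

(1) Both assertions pass to retracts, so let $Y=\Si^C$. The points of $P_LY$ are the order reversing functions $\Fin(C)\to\Omega W$, so $P_LY$ is a retract of $\Si^{\Fin(C)}$. The elements of $\pt P_LY$ are the lower sets of $\Fin(C)$, and these are joins of the principal lower sets $\eta s$. Next, $P_UY\cong\Filt M$, where $M$ consists of the finite joins of the opens $[s]$. Each filter of $M$ is a directed join of principal filters. The principal filter on $[s_1]\vee\dots\vee[s_n]$ is $\eta s_1\wedge\dots\wedge\eta s_n$.

(2) The map $\Omega K\to\Idl\Omega K$ given by $u\mapsto\{v\mid\neg v\vee u=1\}$ is a preframe homomorphism by compactness. It is a section of the join map by regularity. So $P_UK$ is a retract of $\Filt\Omega K$.

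(3) Every frame embeds, by closed nuclei, in the Boolean algebra of complemented elements of its frame of nuclei. Let $M$ be this Boolean algebra for $\Omega\Si^A$, and let $j(a)$ be the image of $[a]$. Evaluation at the point $s$ shows that $[s]\le[a]$ implies $a\in s$. Take $\Omega K_A=\Idl M$.
\end{proof}

\section{Dropping the order enrichment}\label{order}

Throughout this section $L\dashv R$ satisfies (iv). Being a right adjoint, $R$ preserves finite limits.

\begin{lemma}\label{sier}
We have $R0\cong0$ and $R\Si\cong\Si$.
\end{lemma}

\begin{proof}
The counit maps $LR0$ to the strict initial object, so $LR0\cong0$. Hence there is only one map $R0\to R\Si$. If $T$ is $P_L$ or $P_U$, then $R\Si\cong RT1\cong TR1\cong\Si$. If $T=\PP$, then $R\Si\cong R\PP0\cong\PP R0$. In either case the two constant points $0$ and $1$ of the locale on the right agree on $R0$. So $R0\cong0$, and then $R\Si\cong\Si$ for $T=\PP$ too.
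\end{proof}

Identify $R\Si$ with $\Si$. The images under $R$ of $0,1:1\to\Si$ are subterminal objects of $\F$, which we call $p$ and $q$ respectively. Their equalizer in $\Loc_\F$ is $R0\cong0$. It contains both the open $p\wedge q$ and the closed complement of $p\vee q$. So $p$ and $q$ are complements of each other.

\begin{lemma}\label{p}
$R$ preserves the order if and only if $p=0$. In that case $R(X+X)\cong RX+RX$ for every $X$.
\end{lemma}

\begin{proof}
If $R$ preserves the order then $p\le q$, so $p=0$. Conversely, if $p=0$ then $R$ fixes both points of $\Si$. It therefore sends a map $W\times\Si\to X$ witnessing $x\le x'$ to one witnessing $Rx\le Rx'$. For the last part, $X+X\cong X\times(1+1)$. The locale $1+1$ is cut out of $\Si\times\Si$ by the equations $x\wedge y=0$ and $x\vee y=1$, and $R$ preserves this equalizer.
\end{proof}

\begin{proposition}\label{monotone}
$R$ preserves the order in each of the following cases:
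\begin{enumerate}
\item $T$ is $P_L$ or $P_U$, and (iii) holds;
\item $\F$ has a natural numbers object;
\item $\E$ has a natural numbers object.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Identify $R\Si$ with $\Si$ by the component at $1$ of the natural isomorphism. The map $T(0\to1):1\to\Si$ is the point $0$ for $P_L$ and the point $1$ for $P_U$. Naturality at $0\to1$ says that $R$ fixes this point. So $p=0$ or $q=1$, and these are equivalent.

(2) Over $p$, the functor $R$ exchanges the two points of $\Si$. A map $\Si\times\Si\to\Si$ is determined by its values at the four corners, so over $p$ the functor $R$ also exchanges $\wedge$ and $\vee$. For each locale $W$ of $\F/p$ the adjunction therefore gives a lattice isomorphism $\Op W\cong(\Op LW)^{op}$. As $\Op LW$ is a Heyting algebra, for each $u\in\Op W$ there is a least $v\in\Op W$ with $u\vee v=1$.

Work in $\F/p$, which has a natural numbers object $N$. Call $U\subseteq N$ cofinite if $\exists n\,\forall k\ge n\ (k\in U)$. Let $\Omega W$ be the subframe of $\Pow N\times\Omega$ consisting of the pairs $(U,\tau)$ such that $\tau$ implies that $U$ is cofinite. Taking $u=(N,\mathit{false})$, we find that among the global cofinite subsets of $N$ there is a least one, $U$. The subset $\{k+1\mid k\in U\}$ is also cofinite, so it contains $U$. By induction $U$ is empty. But cofinite subsets are inhabited, so $\F/p$ is degenerate and $p=0$.

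(3) Since $\Si^N\cong\Si\times\Si^N$, the object $I=\pt R(\Si^N)$ satisfies $I\cong\Omega\times I$. It has a global element $i_0$. The monomorphism $i\mapsto(\mathit{false},i)$ has image disjoint from $(\mathit{true},i_0)$, so there is a monomorphism $1+I\to I$. A topos containing such an object has a natural numbers object (\cite{J02}, D5.1), and (2) applies.
\end{proof}

Parts (b) and (c) of Theorem \ref{main} thus follow from part (a). In Sections \ref{inj} to \ref{geom} we assume (ii) and prove (i).

\section{Preserving injective locales}\label{inj}

We use two known results, both valid in any topos. A locale $X$ is discrete if and only if its diagonal is open and $!^*:\Omega\to\Omega X$ has a left adjoint \cite{JT84}. A compact locale is regular if and only if its diagonal is closed \cite{Ve91}. The detection of openness and compactness by extremal points of power locales, used in the next proof, is due to Vickers \cite{V95}.

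\begin{proposition}\label{Rinj}
$R$ preserves injective locales.
\end{proposition}

\begin{proof}
It is enough to treat $\Si^A$. Open and closed inclusions are the pullbacks of $1,0:1\to\Si$, so $R$ preserves the properties of having an open diagonal and of having a closed diagonal. In particular, $RA$ is discrete provided that there is a dcpo homomorphism $c:\Omega RA\to\Omega$ with
\begin{equation}\label{open}
c(0)=0\quad\text{and}\quad u\le{!^*c(u)}\text{ for all }u.
\end{equation}
Indeed \eqref{phoa} then gives $c(!^*\tau)\le\tau$, so $c\dashv{!^*}$.

\emph{The case $T=P_L$.} The locale $P_LRA\cong R(\Si^A)$ is a lattice. Its top point $c$ is above $\eta:RA\to P_LRA$, so it satisfies \eqref{open}. Hence $RA$ is discrete, and $R(\Si^A)\cong P_LRA\cong\Si^{RA}$.

\emph{The case $T=\PP$.} By Lemma \ref{isolated}, $\PP A\cong P_U(\Si^A)$ has an isolated top. So $\PP RA\cong R\PP A$ has one too. In $\PP RA$ the point $\ell(w)$ is the constant map with value $w$, and therefore $t(F)=F(0)$. Put $c=r(0)$. Then $t(c)=0$, and $\eta\le c$ because $t\eta=0$. So \eqref{open} holds and $RA$ is discrete. Now $R\PP A\cong P_U(\Si^{RA})$ is injective by Lemma \ref{injective}(1). Finally $\Si^A$ is a retract of $P_U(\Si^A)$, by the unit and the map $F\mapsto(a\mapsto F[a])$.

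\emph{The case $T=P_U$.} As $K_A$ is compact, $u\mapsto(u=1)$ is a preframe homomorphism $\Omega K_A\to\Omega$. It is below every point of $P_UK_A$. Hence $P_URK_A\cong RP_UK_A$ also has a least point $c$. From $c\le\eta$ we get $!^*c(u)\le u$, so $c(u)$ holds exactly when $u=1$. Since $c$ preserves directed joins, $RK_A$ is compact. Its diagonal is closed, so it is regular. By Lemma \ref{injective}(2) and (3), $RP_UK_A$ is injective and has $R(\Si^A)$ as a retract.
\end{proof}

We can now define a frame in $\F$, for each object $A$ of $\E$, by
\[\Lambda(A)=\pt R(\Si^A).\]
In particular $\Lambda(1)=\Omega$. A function $h:A\to A'$ gives locale maps $h^*:\Si^{A'}\to\Si^A$ and $\exists_h:\Si^A\to\Si^{A'}$, with $\exists_h\dashv h^*$. We keep the same names for their images under $\pt R$. Thus $h^*:\Lambda(A')\to\Lambda(A)$ is a frame homomorphism with left adjoint $\exists_h$. Every equation between composites of these maps and the lattice operations that holds for the locales $\Si^A$ also holds for the frames $\Lambda(A)$. Write $\delta_A=\exists_\Delta(1)$ for the diagonal, both in $\Si^{A\times A}$ and in $\Lambda(A\times A)$.

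\section{Dropping naturality}\label{nat}

The following lemma, with its dual for $P_U$, takes the place of a monad isomorphism.

\begin{lemma}\label{key}
Let $T=P_L$. Let $D$ be a distributive lattice in $\Loc_\E$ with an isolated top, put $Z=D\times D$, and define
\[\beta:TZ\to TZ,\qquad\beta(F)=T\pi_1(F)\otimes T\pi_2(F).\]
Suppose that $RTZ$ is identified, by any isomorphism, with $TY$ for some distributive lattice $Y$ in $\Loc_\F$. Then $R\beta\circ\eta_Y=\eta_Y$.
\end{lemma}

\begin{proof}
Let $e_0=(1,1)$, $e_1=(1,0)$ and $e_2=(0,1)$, regarded as global points of either $Q=\Si\times\Si$ or $Z$.

\emph{Step 1: adjunctions in $\Loc_\E$.} By (T4), $TQ$ is the poset of lower sets of $Q$. The map $TQ\to\Si$ that tests whether $e_k$ belongs to a lower set has both adjoints. The left one sends $0$ to $\emptyset$ and $1$ to ${\downarrow}e_k$. The right one sends $0$ to $Q\setminus{\uparrow}e_k$ and $1$ to $Q$. Compose these with
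\[T(\ell\times\ell)\dashv T(t\times t)\dashv T(r\times r).\]
For $k=0,1,2$ we obtain maps $g_k:TZ\to\Si$ and adjunctions $\lambda_k\dashv g_k\dashv\rho_k$. Since ${\uparrow}e_0={\uparrow}e_1\cap{\uparrow}e_2$, they satisfy
\begin{equation}\label{rho}
\lambda_k(1)=\eta e_k,\qquad\rho_0(0)=\rho_1(0)\vee\rho_2(0).
\end{equation}

\emph{Step 2: two points of $Y$ whose join is $1$.} Apply $R$, keeping the same names. Now $\lambda_k$ is a map $T1=\Si\to TY$ with two successive right adjoints. By Lemma \ref{KZ}(2) it is $Ty_k$ for a global point $y_k$ of $Y$. Thus
\[R(\eta e_k)=\lambda_k(1)=\eta y_k.\]
As $\eta e_0$ is the top of $TZ$, we have $y_0=1$. We claim that $y_1\vee y_2=1$.

Let $g=(g_1\eta\wedge g_2\eta)^\dagger:TY\to T1=\Si$. Lemma \ref{KZ}(1) gives $g\le g_1$ and $g\le g_2$. Since $g$ preserves unions, \eqref{rho} gives
\[g\rho_0(0)=g\rho_1(0)\vee g\rho_2(0)\le g_1\rho_1(0)\vee g_2\rho_2(0)=0.\]
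So $g\rho_0\le\mathrm{id}_\Si$, and hence $g\le g\rho_0g_0\le g_0$. Put $y=y_1\vee y_2$. For $k=1,2$ we have $g_k(\eta y)\ge g_k\lambda_k(1)=1$. Therefore $g(\eta y)=1$, and so $g_0(\eta y)=1$. By adjunction $\eta1=\lambda_0(1)\le\eta y$, which proves the claim.

\emph{Step 3: the use of distributivity.} For a point $F$ of $TZ$ we have
\begin{equation}\label{beta}
F\le\beta(F),\qquad\beta(F)\wedge\eta e_k\le F\quad(k=1,2).
\end{equation}
The first inequality follows from $T\Delta(F)\le F\otimes F$. For the second, the map $-\wedge e_k$ factors through $\pi_k$, and $T\pi_k(\beta F)\le T\pi_k(F)$. So Lemma \ref{lattice} gives
\[\beta(F)\wedge\eta e_k=T(-\wedge e_k)(\beta F)\le T(-\wedge e_k)(F)\le F.\]
The inequalities \eqref{beta} are preserved by $R$. Put $G=R\beta\circ\eta_Y:Y\to TY$, and let $m_k=-\wedge y_k:Y\to Y$. Then $\eta_Y\le G$, and
\[Tm_k(G)=G\wedge\eta y_k\le\eta_Y\quad(k=1,2).\]
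As $Y$ is distributive and $y_1\vee y_2=1$, the identity of $Y$ is $\vee\circ(m_1\times m_2)\circ\Delta$. Therefore
\[G\le T(\vee)\big(Tm_1(G)\otimes Tm_2(G)\big)\le T(\vee)(\eta_Y\otimes\eta_Y)=\eta_Y.\qedhere\]
\end{proof}

\begin{proposition}\label{rect}
For each object $A$ of $\E$, the element $\delta_A$ of $\Lambda(A\times A)$ is the join of the rectangles $\pi_1^*u\wedge\pi_2^*v$ below it, where $u,v\in\Lambda(A)$.
\end{proposition}

\begin{proof}
If the hypothesis (ii) concerns $P_L$ or $P_U$, let $T$ be that monad. If it concerns $\PP$, let $T=P_L$ in this proof. Let $T'$ be the other one of $P_L$ and $P_U$, and put
\[D=T'(\Si^A),\qquad Z=D\times D.\]
By Lemmas \ref{lattice}, \ref{isolated} and \ref{injective}, $D$ is an injective distributive lattice. It has an isolated top if $T=P_L$, and an isolated bottom if $T=P_U$.

There is an injective distributive lattice $Y$ with $RTZ\cong TY$. In the first two cases take $Y=RZ$, which is injective by Proposition \ref{Rinj}. In the case of $\PP$ we have $Z\cong P_U(\Si^A+\Si^A)$. So (ii) and Lemma \ref{p} give
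\[RTZ\cong R\PP(\Si^A+\Si^A)\cong\PP\big(R(\Si^A)+R(\Si^A)\big)\cong TY,\]
where $Y=P_UR(\Si^A)\times P_UR(\Si^A)$. This $Y$ is an injective distributive lattice by Proposition \ref{Rinj} and Lemmas \ref{lattice} and \ref{injective}. In all cases, Lemma \ref{key} or its dual gives $R\beta\circ\eta_Y=\eta_Y$.

Let $*$ denote $\wedge$ if $T=P_L$, and $\vee$ if $T=P_U$. Any map $h:X\to\Si^C$ extends to $h^\sharp:TX\to\Si^C$, where $h^\sharp(F)(c)=F(h^*[c])$. This extension takes finite unions to joins if $T=P_L$, and to meets if $T=P_U$. The unit $\iota:\Si^A\to D$ has a retraction $\varpi$, given by $\varpi(F)(a)=F[a]$. Define
\[\kappa:Z\to\Si^{A\times A},\qquad\kappa(x,x')=\pi_1^*(\varpi x)*\pi_2^*(\varpi x').\]
By the definition of $\otimes$,
\begin{equation}\label{kappa}
\kappa^\sharp\beta(F)=\pi_1^*\big(\varpi^\sharp T\pi_1(F)\big)*\pi_2^*\big(\varpi^\sharp T\pi_2(F)\big).
\end{equation}

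We next find a global point $F_0$ of $TZ$ with $\kappa^\sharp(F_0)=\delta_A$. It will be $T(\iota\sigma,\iota\sigma')(H)$, for maps $\sigma,\sigma':X\to\Si^A$ and a global point $H$ of $TX$. For such a point,
\[\kappa^\sharp(F_0)(a,b)=H\big(\sigma^*[a]*\sigma'^*[b]\big).\]
If $T=P_L$, take $X=A$ and $\sigma^*[a]=\sigma'^*[a]=\{a\}$, and let $H(u)$ say that $u$ is inhabited. If $T=P_U$, take $X=K_A$, $\sigma^*[a]=j(a)$ and $\sigma'^*[a]=\neg j(a)$, and let $H(u)$ say that $u=1$. In both cases the displayed truth value is that of $a=b$.

Now work in $\F$. Let $\Lambda'$ be the subframe of $\Lambda(A\times A)$ generated by the images of $\pi_1^*$ and $\pi_2^*$. Its elements are the joins of rectangles. Consider
\[\pt R\kappa^\sharp:\pt TY\to\Lambda(A\times A).\]
For $y\in\pt Y$ we have $\eta y=R\beta(\eta y)$, so \eqref{kappa} shows that $\eta y$ is sent into $\Lambda'$. The map preserves directed joins, and it takes finite unions to finite joins or finite meets. By Lemma \ref{injective}(1) its whole image lies in $\Lambda'$. That image contains $\delta_A$, which is the value at $RF_0$.
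\end{proof}

\section{Constructing the geometric morphism}\label{geom}

The first lemma adapts the argument by which discrete locales are characterized in \cite{JT84}.

\begin{lemma}\label{atoms}
There is a functor $B:\E\to\F$ with isomorphisms $R(\Si^A)\cong\Si^{BA}$, under which $R(h^*)$ corresponds to $(Bh)^*$. It preserves finite limits.
\end{lemma}

\begin{proof}
Write $\Pos=\exists_!:\Lambda(A)\to\Omega$. The following identities hold for $\Si^A$, and so for $\Lambda(A)$:
\[\Delta^*\delta_A=1,\qquad\exists_{\pi_1}(\pi_1^*u\wedge\pi_2^*v)=u\wedge{!^*\Pos v},\qquad\exists_{\pi_1}(\delta_A\wedge\pi_2^*w)=w.\]
Call $u\in\Lambda(A)$ \emph{small} if $\pi_1^*u\wedge\pi_2^*u\le\delta_A$, and an \emph{atom} if in addition $\Pos u$ holds. Let $BA$ be the object of atoms. Applying $\Delta^*$ to Proposition \ref{rect} expresses $1$ as a join of small elements $u\wedge v$. Since $u=\bigvee\{u\mid\Pos u\}$ for every $u$, the atoms have join $1$.

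For an atom $u$ and any $w$,
\[u\wedge{!^*\Pos(u\wedge w)}=\exists_{\pi_1}\big(\pi_1^*u\wedge\pi_2^*(u\wedge w)\big)\le\exists_{\pi_1}(\delta_A\wedge\pi_2^*w)=w.\]
So $\Pos(u\wedge w)$ holds if and only if $u\le w$. It follows that the map
\[\Lambda(A)\to\Pow(BA),\qquad w\mapsto\{u\mid u\le w\},\]
preserves joins, as well as finite meets. It also follows that each $w$ is the join of the atoms below it, and that comparable atoms are equal. So this map is an isomorphism. As $R(\Si^A)$ is injective, we obtain $R(\Si^A)\cong\Si^{BA}$. Each frame homomorphism $h^*$ is inverse image along a unique function $Bh$, and $\exists_h$ is direct image along $Bh$. This makes $B$ a functor.

We have $B1\cong1$ because $\Lambda(1)=\Omega$. If $h$ is monic then $h^*\exists_h=\mathrm{id}$, so $Bh$ is monic. For a pullback in $\E$, the Beck--Chevalley equation shows that the comparison map
\begin{equation}\label{comp}
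B(A'\times_AA'')\to BA'\times_{BA}BA''
\end{equation}
is epic. It remains to show that it is monic. As $B$ preserves monomorphisms, it is enough to do this for a product $A\times A'$.

Suppose that $x,x'\in B(A\times A')$ have the same projections $b\in BA$ and $b'\in BA'$. Since \eqref{comp} is epic, there is some $z\in B((A\times A')\times(A\times A'))$ over $(x,x')$. The image of $z$ in $B(A\times A)$ lies over $(b,b)$, so it belongs to $\delta_A$ because $b$ is small. Likewise its image in $B(A'\times A')$ belongs to $\delta_{A'}$. But $\delta_{A\times A'}$ is the meet of the inverse images of $\delta_A$ and $\delta_{A'}$. So $z$ belongs to $\delta_{A\times A'}$, which is the image of $B\Delta$. Hence $x=x'$.
\end{proof}

As in \cite{T10} and \cite{T08}, the direct image will be obtained as an equalizer.

\begin{proposition}
$B$ is the inverse image functor of a geometric morphism $f$, and $L\cong\Sigma_f$.
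\end{proposition}

\begin{proof}
There are lattice isomorphisms, natural in $A$ and $W$,
\begin{equation}\label{adj}
\E(A,\Omega LW)\cong\Loc_\E(LW,\Si^A)\cong\Loc_\F(W,\Si^{BA})\cong\F(BA,\Omega W).
\end{equation}
Taking $W$ discrete, we see that $\F(B-,\Pow C)$ is representable for every object $C$ of $\F$. The singleton map presents $C$ as the equalizer of two maps $\Pow C\to\Pow1$, and representable functors on $\E$ are closed under equalizers. So $\F(B-,C)$ is representable, and $B$ has a right adjoint $f_*$. With Lemma \ref{atoms} this gives a geometric morphism $f$.

By the Yoneda lemma, \eqref{adj} now gives isomorphisms of internal lattices $\Omega LW\cong f_*\Omega W$, natural in $W$. These are frame isomorphisms. Hence $L\cong\Sigma_f$, and so $R\cong f^*$.
\end{proof}

This proves parts (a), (b) and (c) of Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{main}(d)]
The category of locales in $\mathbf{FinSet}$ is the category of finite posets. Let $R$ be its automorphism $X\mapsto X^{op}$. This reverses the order, so it does not satisfy (i). The category is cartesian closed, $\PP$ is the monad $X\mapsto\Si^{\Si^X}$, and $R\Si\cong\Si$. So $R\PP\cong\PP R$, even as monads. Next, $P_LX$ is the poset of lower sets under inclusion and $P_UX$ is the poset of upper sets under reverse inclusion. Taking complements gives $(P_LX)^{op}\cong P_L(X^{op})$ and $(P_UX)^{op}\cong P_U(X^{op})$ for each $X$.
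\end{proof}

\section{Transformations and uniqueness of the monad isomorphisms}\label{unique}

\begin{proposition}
Let $f,g:\F\to\E$ be geometric morphisms. Every natural transformation $\alpha:f^*\to g^*$ between the pullback functors on locales is invertible. Restriction to discrete locales is a bijection from these transformations to the isomorphisms $f\cong g$.
\end{proposition}

\begin{proof}
By naturality the component $\Si^{f^*A}\to\Si^{g^*A}$ of $\alpha$ at $\Si^A$ is a lattice homomorphism. On points it is therefore inverse image along a function $k:g^*A\to f^*A$. Naturality at the singleton map $A\to\Si^A$ says that $k^{-1}\{a\}=\{\alpha_A(a)\}$ for all $a$. So $k$ is a bijection with inverse $\alpha_A$. Thus $\alpha_{\Si^A}$ is invertible and is determined by $\alpha_A$. Every locale is an equalizer of two maps $\Si^A\to\Si^{A'}$, and both functors preserve this equalizer. So $\alpha$ is invertible and is determined by its restriction. Conversely, an isomorphism $f\cong g$ induces an isomorphism of pullback functors that extends it.
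\end{proof}

Hence the adjunctions satisfying (ii), with all natural transformations between right adjoints as morphisms, form a category equivalent to the \emph{groupoid} of geometric morphisms $\F\to\E$. The same applies to (iii) and (iv) in the cases covered by Theorem \ref{main}. The category of geometric morphisms in the main theorem of \cite{T08} should be read in this way too, since non-invertible geometric transformations do not extend to locales.

\begin{proposition}
Let $T$ be $P_L$, $P_U$ or $\PP$, and let $\phi:f^*T\to Tf^*$ be the canonical monad isomorphism. Every natural isomorphism $f^*T\to Tf^*$ is $T\alpha\circ\phi$ for a unique automorphism $\alpha$ of $f^*$. The only one that is compatible with the units is $\phi$.
\end{proposition}

\begin{proof}
Every isomorphism $TX\to TX'$ is $Tk$ for a unique isomorphism $k$. For $P_L$ and $P_U$ this follows from Lemma \ref{KZ}(2) and its dual, and for $\PP\cong P_LP_U$ we apply these in turn. Since $T$ is faithful, every natural automorphism of $Tf^*$ is therefore $T\alpha$ for a unique natural $\alpha$. Finally $T\alpha\circ\phi\circ f^*\eta=\eta\circ\alpha$, and $\eta$ is monic.
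\end{proof}

\section{Final comments}

Neither the left adjoint nor the power locale can be omitted from Theorem \ref{main}. The inclusion of finite posets in $\Loc$ preserves finite limits, finite coproducts, the order and all three monads. Yet there is no geometric morphism $\mathbf{Set}\to\mathbf{FinSet}$. For the power locale, let $G$ be the group of order two and let $R$ take a $G$-locale to its locale of fixed points. This is right adjoint to the trivial action functor, and it preserves $\Si$, the order and finite coproducts. But $RP_LG\cong\Si$, whereas $P_LRG\cong1$.

For an arbitrary adjunction satisfying (iv), Section \ref{order} gives a decomposition $\F\simeq\F/q\times\F/p$. On the first factor the adjunction comes from a geometric morphism, by Theorem \ref{main}(a). On the second factor $R$ reverses the order, and that factor has no natural numbers object unless it is degenerate. We have not classified these order reversing adjunctions.

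It is asked at the end of \cite{T08} whether commuting with the power monads implies Frobenius reciprocity in an axiomatic category of spaces. Our proof relies on the discrete locales and their powers $\Si^A$, so it does not answer that question. It shows that for the locales of a topos the implication holds under much weaker hypotheses than those of \cite{T08}.

\begin{thebibliography}{VT04}

\bibitem[J02]{J02} Johnstone, P.T. \emph{Sketches of an Elephant: A Topos Theory Compendium}. Oxford Logic Guides \textbf{43}, \textbf{44}, Oxford University Press, 2002.

\bibitem[JV91]{JV91} Johnstone, P.T. and Vickers, S.J. \emph{Preframe presentations present}. In Category Theory (Como, 1990), Lecture Notes in Mathematics \textbf{1488} (1991) 193--212.

\bibitem[JT84]{JT84} Joyal, A. and Tierney, M. \emph{An Extension of the Galois Theory of Grothendieck}. Memoirs Amer. Math. Soc. \textbf{309}, 1984.

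\bibitem[K95]{K95} Kock, A. \emph{Monads for which structures are adjoint to units}. J. Pure Appl. Algebra \textbf{104} (1995) 41--59.

\bibitem[L12]{L12} Lack, S. \emph{Non-canonical isomorphisms}. J. Pure Appl. Algebra \textbf{216} (2012); arXiv:0912.2126.

\bibitem[T08]{T08} Townsend, C.F. \emph{Representing geometric morphisms using power locale monads}. arXiv:0812.0287 (2008).

\bibitem[T10]{T10} Townsend, C.F. \emph{A representation theorem for geometric morphisms}. Appl. Categ. Structures \textbf{18} (2010) 573--583.

\bibitem[T17]{T17} Townsend, C.F. \emph{Hilsum--Skandalis maps as Frobenius adjunctions with application to geometric morphisms}. Tbilisi Math. J. \textbf{10} (2017); arXiv:1703.10636.

\bibitem[Ve91]{Ve91} Vermeulen, J.J.C. \emph{Some constructive results related to compactness and the (strong) Hausdorff property for locales}. In Category Theory (Como, 1990), Lecture Notes in Mathematics \textbf{1488} (1991) 401--409.

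\bibitem[V95]{V95} Vickers, S.J. \emph{Locales are not pointless}. In Theory and Formal Methods 1994, Imperial College Press (1995) 199--216.

\bibitem[V04]{V04} Vickers, S.J. \emph{The double powerlocale and exponentiation: a case study in geometric logic}. Theory Appl. Categ. \textbf{12} (2004) 372--422.

\bibitem[VT04]{VT04} Vickers, S.J. and Townsend, C.F. \emph{A universal characterization of the double powerlocale}. Theoret. Comput. Sci. \textbf{316} (2004) 297--321.

\end{thebibliography}

\end{document}
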